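\documentclass[11pt]{amsart}

\usepackage{hyperref}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\bd}{\partial}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\length}{Length}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Conformal Steklov maximisers on the annulus]{Conformal maximisers of the first Steklov eigenvalue on the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

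\begin{abstract}
We compute the supremum of the first normalised Steklov eigenvalue in every conformal class on the annulus and find all maximisers. For long cylinders they are rotationally symmetric, as conjectured by Karpukhin and M\'etras. For short cylinders Karpukhin showed that the flat metric is not maximal. We prove that in this range the boundary density of a maximiser is unique up to rotation and scaling, and is an explicit elliptic function. Both results follow from a classification of all conformally critical metrics for the first eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Steklov eigenvalues}
On a compact surface $(N,g)$ with boundary, let $0=\sigma_0<\sigma_1\le\sigma_2\le\ldots$ be the numbers $\sigma$ for which some nonzero harmonic function satisfies $\bd_nf=\sigma f$ on $\bd N$. This paper is concerned with the conformal invariant
\[
\Sigma_1(N,[g])=\sup_{h\in[g]}\bar\sigma_1(N,h),\qquad \bar\sigma_1(N,h)=\sigma_1(N,h)\length(\bd N,h).
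\]
We call a metric \emph{$\bar\sigma_1$-conformally critical} if it has first eigenfunctions $u_1,\dots,u_n$ with $\sum u_i^2=1$ on $\bd N$. Fraser and Schoen~\cite[Proposition 2.8]{FS2} proved that every conformal maximiser has this property. Petrides~\cite[Theorem 2]{Pet} proved that a smooth maximiser exists whenever $\Sigma_1(N,[g])>2\pi$. Neither result identifies the maximiser.

\subsection{Conformal classes on the torus}
Using a second variation formula, Karpukhin~\cite{K} showed that two families of flat critical metrics are not conformally maximal: non-rhombic tori for the Laplacian, and short cylinders for the Steklov problem. The torus is by now completely understood. Morozov~\cite{Mor} constructed a better critical metric in each non-rhombic class, and Mukherjee~\cite{Muk} proved that it is the unique maximiser. In particular, on the torus every maximiser is invariant under a circle of isometries. Our purpose is to settle the problem on the cylinder, where this symmetry can fail.

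\subsection{Conformal classes on the cylinder}
Every conformal class on the annulus is represented by the flat metric $g_T=d\theta^2+dt^2$ on $\A=\Sph^1\times[-T,T]$, where $\Sph^1=\R/2\pi\Z$. The Steklov spectrum of $h\in[g_T]$ depends only on its \emph{boundary density} $\rho=ds_h/d\theta$. Let $T_1\approx1.2$ be the positive root of $\coth T=T$.

Fraser and Schoen~\cite{FS3} proved that $g_{T_1}$ is maximal among all metrics on $\A$. To our knowledge, $\Sigma_1(\A,[g_T])$ has not been found for any other $T$. For $T>T_1$, Karpukhin and M\'etras~\cite{KM} constructed rotationally symmetric critical metrics and conjectured that they are maximal. For $T<T_1$, Karpukhin~\cite[Theorem 1.2]{K} proved that no rotationally symmetric metric is maximal; see~\cite{FTY} for earlier examples of this phenomenon. Our first result is the conjecture of~\cite{KM}.

\begin{theorem}\label{thm:long}
Let $T\ge T_1$ and $S=\big(\coth 2T-\frac1{2T}\big)^{-1}$. Then
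\[
\Sigma_1(\A,[g_T])=2\pi S .
\]
A metric in $[g_T]$ is maximal if and only if, after scaling, its boundary density is constant on each boundary circle and its two values are the roots of
\begin{equation}\label{eq:KM}
x^2-Sx+\frac{S}{2T}=0.
\end{equation}
\end{theorem}

The answer for short cylinders involves the odd theta function. For $\tau>0$ put
\[
\Theta(s)=\sinh s\prod_{k\ge1}\Big(1-\frac{\sinh^2s}{\sinh^2k\tau}\Big),\qquad Z=\frac{\Theta'}{\Theta}.
\]

\begin{theorem}\label{thm:short}
Let $T<T_1$. There is exactly one triple $(\tau,\gamma,M)$ with $\tau>T$, $0<\gamma<\tau$ and $M<1/T$ such that
\begin{gather}
2M=Z(T)-Z(\gamma)-\frac{\Theta(\gamma+T)}{\Theta(\gamma)\Theta(T)}=Z(T)+Z(\gamma)-\frac{\Theta(\gamma-T)}{\Theta(\gamma)\Theta(T)},\label{eq:even}\\
\big(Z(T)-M\big)\Big(\frac1T-M\Big)=2\sum_{k\ge1}\frac{\sinh^2kT}{\sinh^2k\tau}.\label{eq:odd}
\end{gather}
One has
\[
\Sigma_1(\A,[g_T])=4\pi M,
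\]
and this quantity is strictly increasing in $T$. A metric in $[g_T]$ is maximal if and only if, after scaling and rotation, its density on both boundary circles is
\begin{equation}\label{eq:rhoT}
\rho_T(\theta)=M+2\sum_{k\ge1}\frac{\sinh kT}{\sinh k\tau}\cos k\theta .
\end{equation}
\end{theorem}

Both theorems are deduced from the following classification.

\begin{theorem}\label{thm:crit}
Up to scaling and isometries of $g_T$, the boundary densities of $\bar\sigma_1$-conformally critical metrics in $[g_T]$ are exactly the following: the constant density for every $T$, the density given by~\eqref{eq:KM} for $T>T_1$, and $\rho_T$ for $T<T_1$.
\end{theorem}

A critical metric gives a free boundary harmonic map $u$ from $\A$ to the unit ball of $\R^3$. Besides $u_\theta$, every such map has a second Jacobi field $J$, which is quadratic in the derivatives of $u$. If the two fields change the density in proportional ways, then $u$ satisfies an ordinary differential equation, which we solve in Section~\ref{sec:dep}. Otherwise they integrate to a two-parameter family of critical densities, which we exclude by a degree argument in Section~\ref{sec:indep}.

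\subsection{Discussion}
The degree argument is adapted from Mukherjee~\cite{Muk}, who combined Hersch's centring with descent of the energy along M\"obius transformations to bound the dimension of orbits of isometry groups. The isometry group of $\A$ is only one-dimensional, so we need $J$ to supply the second direction. Our use of $J$ is modelled on the role of the Shiffman function in the work of Meeks, P\'erez and Ros~\cite{MPR}. Formally, $J$ is the complexified vortex filament flow, and equation~\eqref{eq:kida} below is the equation of Kida's filaments~\cite{Kida}. Related integrable systems are studied in~\cite{BK}, and~\eqref{eq:rhoT} has the profile of a periodic intermediate long wave~\cite{AFSS}. No results from the theory of integrable systems are used.

The inequality $\Sigma_1(\A,[g_T])>2\pi$ appears in~\cite{MP} and in the appendix to~\cite{Pet2}. We do not rely on it, as it follows from our formulae. We do not treat the M\"obius band, where the relevant maps can take values in $\R^4$.

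\section{Explicit densities}

Write $\Gamma_\pm=\Sph^1\times\{\pm T\}$. Boundary integrals are taken with respect to $d\theta$, and the subscripts $\theta,t$ denote derivatives. For a smooth density $\rho>0$ let $\sigma_k(\rho)$ be the eigenvalues of the problem $\bd_nf=\sigma\rho f$. When $\sigma_1(\rho)=1$, we denote the first eigenspace by $E$ and set
\[
Q(f)=\int_\A|\nabla f|^2-\int_{\bd\A}\rho f^2 .
\]
The variational principle reads
\begin{equation}\label{eq:var}
\int_{\bd\A}\rho f=0\quad\Longrightarrow\quad Q(f)\ge0,\ \text{ with equality only for } f\in E .
\end{equation}
We call $\rho$ \emph{critical} if $\sigma_1(\rho)=1$ and there is a map $u$ with components in $E$ and $|u|=1$ on $\bd\A$. Such a map is \emph{associated} with $\rho$, and it satisfies $\En(u):=\int_\A|\nabla u|^2=\int_{\bd\A}\rho=\bar\sigma_1$.

\subsection{Rotationally symmetric densities}
The following lemma is due to Karpukhin and M\'etras~\cite{KM}. We include a proof to fix the formulae.

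\begin{lemma}\label{lem:rot}
The critical densities with $\rho_\theta\equiv0$ are the constant $\min\{\tanh T,1/T\}$ and, for $T\ge T_1$, the densities given by~\eqref{eq:KM}. For $T\ge T_1$ one has $S>1$ and $S\ge 2/T$, with equality in the latter only at $T=T_1$.
\end{lemma}
\begin{proof}
Let $\rho=\rho_\pm$ on $\Gamma_\pm$. By separation of variables, $E$ is spanned by a function $t-t_1$, or by a pair $\cosh(t-t_0)e^{\pm i\theta}$, or by all three. Averaging $|u|^2$ in $\theta$ gives
\[
a^2\cosh^2(\pm T-t_0)+d^2(\pm T-t_1)^2=1
\]
for some $a,d$. If $a=0$ then $t_1=0$, and if $d=0$ then $t_0=0$. In both cases $\rho$ is the constant in the statement, which is clearly critical. Otherwise all three functions lie in $E$, that is,
\[
1/\rho_++1/\rho_-=2T=\artanh\rho_++\artanh\rho_- .
\]
Equivalently, $\rho_\pm\in(0,1)$ are the roots of~\eqref{eq:KM}. The roots are real if and only if $S\ge2/T$. This says that $\coth T+\tanh T\le T+1/T$, that is, $T\ge T_1$. In that range $1<S<2$ and the polynomial is positive at $0$ and at $1$, so the roots lie in $(0,1)$. An associated map is obtained by taking $a^2=(1-\rho_+^2)(1-\rho_-^2)$ and $d=\rho_+\rho_-$.
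\end{proof}

\subsection{Elliptic densities}
For $\tau>T$, $0<\gamma<\tau$ and $M\in\R$ consider the harmonic functions
\begin{gather*}
R=2\sum_{k\ge1}\frac{\sinh kt}{\sinh k\tau}\cos k\theta,\qquad
\psi=\sum_{k\in\Z}\frac{\cosh kt}{\sinh(k\tau-\gamma)}e^{ik\theta},\\
f_M=\big(Z(T)-M\big)\frac tT+R .
\end{gather*}
On functions that are odd, respectively even, in $t$, the Dirichlet-to-Neumann map is the Fourier multiplier $\D_o=k\coth kT$, respectively $\D_e=k\tanh kT$. Let $M_o(\tau)$ be the lowest eigenvalue of $\D_o-R(\cdot,T)$. Let $M_e(\tau)$ be the lowest eigenvalue of $\D_e-R(\cdot,T)$ on odd functions of $\theta$.

\begin{lemma}\label{lem:explicit}
Let $\tau>T$.
\begin{enumerate}
\item[(a)] $M_o(\tau)$ is the smaller root of~\eqref{eq:odd}. For $M=M_o$ one has $\bd_tf_M=(M+R)f_M$ on $\Gamma_+$.
\item[(b)] Equations~\eqref{eq:even} have exactly one solution $(\gamma,M)$ with $0<\gamma<\tau$. It is smooth in $(\tau,T)$, and $M=M_e(\tau)$. For these values $\psi_t=(M+R)\psi$ on $\Gamma_+$, and $|\psi|^2+f_M^2$ is constant on $\bd\A$.
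\end{enumerate}
\end{lemma}
\begin{proof}
The function $\Theta$ is odd, has simple zeros on $\tau\Z+i\pi\Z$, and satisfies $\Theta'(0)=1$, $\Theta(s+i\pi)=-\Theta(s)$ and $\Theta(s+\tau)=-e^{2s+\tau}\Theta(s)$. Put $\varphi(s)=\Theta(s+\gamma)/(\Theta(s)\Theta(\gamma))$. Then $Z$ and $\varphi$ are $i\pi$-periodic, and
\begin{align*}
Z(s+\tau)&=Z(s)+2,& Z(s)&=s^{-1}+O(s),\\
\varphi(s+\tau)&=e^{2\gamma}\varphi(s),& \varphi(s)&=s^{-1}+Z(\gamma)+O(s).
\end{align*}
Computing Fourier coefficients by residues gives, for $|\re w|<\tau$,
\begin{equation}\label{eq:fourier}
Z\Big(\frac{\tau+w}2\Big)=1-2\sum_{k\ge1}\frac{\sinh kw}{\sinh k\tau},\qquad
\varphi\Big(\frac{\tau+w}2\Big)=-\sum_{k\in\Z}\frac{e^{\gamma+kw}}{\sinh(k\tau-\gamma)} .
\end{equation}
Hence on $\Gamma_+$, with $s=(\tau-T+i\theta)/2$ and $\chi(s)=\varphi(s)+\varphi(s+T)$,
\begin{equation}\label{eq:mero}
\begin{aligned}
2R&=Z(s)-Z(s+T),&4R_t&=-Z'(s)-Z'(s+T),\\
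-2e^\gamma\psi&=\chi(s),&-4e^\gamma\psi_t&=\varphi'(s+T)-\varphi'(s).
\end{aligned}
\end{equation}
We regard these as meromorphic functions of $s$, with poles at $0$ and $-T$ modulo the lattice.

The coefficients $R_k=\sinh kT/\sinh k\tau$ are positive and strictly decreasing. In the bases $e^{ik\theta}$ and $\sin k\theta$ respectively, the operators defining $M_o$ and $M_e$ therefore have negative off-diagonal entries, namely $-R_{|j-k|}$ and $R_{j+k}-R_{|j-k|}$. By the Perron--Frobenius argument their lowest eigenvalues are simple, and an eigenfunction with positive coefficients belongs to the lowest eigenvalue.

(a) The elliptic function $R_t-R^2-Z(T)R$ has no poles, so it is constant. Averaging over $\Gamma_+$ shows that the constant is $-2\sum R_k^2$. Thus $\bd_tf_M=(M+R)f_M$ is equivalent to~\eqref{eq:odd}. The smaller root is less than both $Z(T)$ and $1/T$, so for this root $f_M$ has positive coefficients.

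(b) The two expressions in~\eqref{eq:even} agree if and only if
\begin{equation}\label{eq:gamma}
\Theta(\gamma+T)-\Theta(\gamma-T)+2\Theta'(\gamma)\Theta(T)=0 .
\end{equation}
The left side equals $4\Theta(T)>0$ at $\gamma=0$ and $-4e^\tau\cosh^2T\,\Theta(T)<0$ at $\gamma=\tau$, so a solution exists. For any solution consider
\[
\varphi'(s+T)-\varphi'(s)-\big(2M+Z(s)-Z(s+T)\big)\chi(s).
\]
The double poles cancel, and~\eqref{eq:even} says exactly that the residues at $0$ and $-T$ vanish. So this function is entire and $i\pi$-periodic, and it is multiplied by $e^{2\gamma}$ under $s\mapsto s+\tau$. Its Fourier coefficients must all vanish, which gives $\psi_t=(M+R)\psi$.

The sine coefficients of $\im\psi$ on $\Gamma_+$ are
\[
\frac{2\cosh kT\,\sinh k\tau\,\cosh\gamma}{\sinh^2k\tau-\sinh^2\gamma}>0,
\]
so $M=M_e$. The ratio of the first two coefficients determines $\gamma$, which gives uniqueness and smoothness.

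Finally, $\bar s=\tau-T-s$, so $4|\psi|^2=\chi(s)\chi(-s-T)$. By~\eqref{eq:even}, each of $\chi(s)$, $-\chi(-s-T)$ and $2f_M$ equals $s^{-1}+Z(T)-2M+O(s)$ near $s=0$. Hence the elliptic function $\chi(s)\chi(-s-T)+4f_M^2$ is regular at $0$. It is invariant under $s\mapsto-s-T$, so it is also regular at $-T$, and is therefore constant.
\end{proof}

\begin{lemma}\label{lem:cross}
The equation $M_e(\tau)=M_o(\tau)$ has no solution for $T\ge T_1$ and exactly one solution $\tau(T)$ for $T<T_1$. This solution and the common value $M(T)$ are smooth in $T$, and
\[
\tanh T<M(T)<\frac1T,\qquad \lim_{T\to T_1}\tau(T)=\infty,\qquad\liminf_{T\to0}M(T)\ge\frac12 .
\]
\end{lemma}
\begin{proof}
Differentiate the equations of Lemma~\ref{lem:explicit} in $\tau$ and pair them with the eigenfunctions. Since $\bd_\tau R$ has mean zero and $|\psi|^2+f_{M_e}^2$ is constant, we obtain on $\Gamma_+$
\[
M_o'\int f_{M_o}^2=-\int f_{M_o}^2\,\bd_\tau R,\qquad M_e'\int|\psi|^2=\int f_{M_e}^2\,\bd_\tau R .
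\]
The cosine coefficients of $\bd_\tau R$ are negative, and those of $f_M^2$ are positive if $M\le Z(T)$. So $M_o'>0$ everywhere, and $M_e'<0$ wherever $M_e\le M_o$. Thus $M_e-M_o$ has at most one zero, which is simple, and beyond it $M_e$ decreases. As $\tau\to\infty$ we have $M_e\to\tanh T$ and $M_o\to1/T$. A zero therefore forces $\tanh T<M<1/T$, and in particular $T<T_1$.

Now let $T<T_1$ and take $\tau=2T$. Then $Z(T)=1$ and $\Theta(\gamma+T)=-e^{2\gamma}\Theta(\gamma-T)$, so~\eqref{eq:gamma} and~\eqref{eq:even} become
\[
(e^{2\gamma}+1)\Theta(\gamma-T)=2\Theta'(\gamma)\Theta(T),\qquad 4M_e=2+\frac{(e^{2\gamma}-1)\Theta(\gamma-T)}{\Theta(\gamma)\Theta(T)} .
\]
By~\eqref{eq:fourier}, $\Theta'>0$ on $(0,T]$. Hence $\gamma>T$ and $M_e(2T)>1/2$. Equation~\eqref{eq:odd} becomes $(1-M)(1/T-M)=\frac12\sum_{k\ge1}\sech^2kT$. This sum is at most $1/T$. It is at least $1/T-1/2$ by Poisson summation, because $\sech^2$ has positive Fourier transform. It follows that
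\[
1-\frac1{2-T}\le M_o(2T)\le\frac12 .
\]
So $M_e-M_o$ has a zero $\tau(T)>2T$, and $M(T)>M_o(2T)$. A finite limit point of $\tau(T)$ as $T\to T_1$ would be a zero for $T=T_1$, which is impossible.
\end{proof}

The two lemmas prove the first assertion of Theorem~\ref{thm:short}, so $\rho_T$ is well defined.

\section{Jacobi fields}

Throughout this section $\rho$ is a critical density. We start with a standard nodal lemma, see~\cite{FS3,KKP}.

\begin{lemma}\label{lem:nodal}
A nonzero $f\in E$ has at most two zeros on each of $\Gamma_\pm$, counted with multiplicity, and $\nabla f\neq0$ at interior zeros. In particular $\dim E\le3$.
\end{lemma}
\begin{proof}
By Courant's theorem the sets $\{f>0\}$ and $\{f<0\}$ are connected. From an interior zero of order $k$ there issue $2k$ nodal arcs, and from a boundary zero of order $k$ there issue $k$. In both cases the arcs separate sectors of alternating sign. Collapse each of $\Gamma_\pm$ to a point to obtain a sphere. By the Jordan curve theorem, no point of it is surrounded by four sectors of alternating sign. The last claim holds because $f\mapsto(f,f_\theta,f_{\theta\theta})(0,T)$ is injective.
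\end{proof}

We may thus take associated maps to have values in $\R^3$. Such a map is \emph{full} if its components are linearly independent, in which case they span $E$. Put $r=\pm\rho$ on $\Gamma_\pm$, so that $u_t=ru$ on $\bd\A$. Put also
\[
z=\theta+it,\qquad W=u_\theta-iu_t,\qquad \kappa=\det(u,u_\theta,u_{\theta\theta})|_{\bd\A}.
\]
The dot and cross products are extended complex bilinearly. The map $W$ is holomorphic and $W\cdot W$ is real on $\bd\A$. Hence $W\cdot W$ is a real constant $c$, and
\begin{equation}\label{eq:hopf}
|u_\theta|^2=r^2+c,\qquad u_\theta\cdot u_{\theta\theta}=rr_\theta\qquad\text{on }\bd\A .
\end{equation}

A \emph{Jacobi field} is a harmonic map $V\colon\A\to\R^3$ such that $V\cdot u=0$ and $V_t-rV=\dot r\,u$ on $\bd\A$ for some function $\dot r$. For vector-valued $V$ we set $Q(V)=\sum Q(V_i)$ and $m(V)=\int_{\bd\A}\rho V$. A Jacobi field is $Q$-orthogonal to every field that is orthogonal to $u$ on $\bd\A$, including itself. So~\eqref{eq:var} gives, for Jacobi fields,
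\begin{equation}\label{eq:m}
m(V)=0\quad\Longrightarrow\quad \dot r=0 .
\end{equation}
Clearly $u_\theta$ is a Jacobi field with $\dot r=r_\theta$.

\begin{lemma}\label{lem:J}
The field $J=\re(iW\times W')=u_\theta\times u_{\theta t}+u_t\times u_{\theta\theta}$ is a Jacobi field with $\dot r=-\kappa_\theta$.
\end{lemma}
\begin{proof}
It is harmonic, and on $\bd\A$ we have
\begin{equation}\label{eq:Jbd}
J=r\,u\times u_{\theta\theta}-r_\theta\,u\times u_\theta\perp u .
\end{equation}
Using $u_{tt}=-u_{\theta\theta}$ we get $J_t=-u_\theta\times u_{\theta\theta\theta}+u_t\times u_{\theta\theta t}$. Therefore
\[
J_t-rJ=-u_\theta\times u_{\theta\theta\theta}+3rr_\theta\,u\times u_\theta\qquad\text{on }\bd\A .
\]
By~\eqref{eq:hopf}, $u\cdot u_{\theta\theta\theta}=-3u_\theta\cdot u_{\theta\theta}=-3rr_\theta$. So the right side equals $-\det(u,u_\theta,u_{\theta\theta\theta})u=-\kappa_\theta u$.
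\end{proof}

\begin{lemma}\label{lem:planar}
If some associated map is not full, then $\rho_\theta\equiv0$.
\end{lemma}
\begin{proof}
If the components of $u$ span a line, then $u$ is locally constant on $\bd\A$, hence affine in $t$, and the claim follows. So let $u$ take values in $\R^2=\C$ with independent components, and write $u=e^{i\phi}$ on $\bd\A$. Then $4u_z\overline{u_{\bar z}}=c$.

If $c=0$, then $u$ or $\bar u$ is a proper holomorphic map from $\A$ onto the disc. It has an interior critical point by the Riemann--Hurwitz formula, contrary to Lemma~\ref{lem:nodal}. So $c\ne0$ and $u_z$ has no zeros. Since $2u_z=i(\phi_\theta-r)u$ on $\bd\A$, the map $u$ has the same degree $j$ on $\Gamma_+$ and $\Gamma_-$.

As $\kappa=0$, the third component $J_3$ lies in $E$. By~\eqref{eq:hopf} and~\eqref{eq:Jbd},
\[
\phi_\theta J_3=-cr_\theta,\qquad\text{so}\qquad\int_{\Gamma_+}J_3\,d\phi=0 .
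\]
We claim that $J_3$ is a combination of $u_1$ and $u_2$. By Lemma~\ref{lem:nodal}, $\phi$ takes each value modulo $\pi$ at most twice on $\Gamma_+$, with multiplicity.

If $j\neq0$, then $\phi$ is a diffeomorphism of circles. Subtracting a combination of $u_1,u_2$ makes $J_3$ orthogonal to $1,\cos\phi,\sin\phi$ in $L^2(d\phi)$. The result is either zero or changes sign at least four times, so it is zero.

If $j=0$, then $\Gamma_+$ consists of two arcs, each mapped homeomorphically by $\phi$ onto the same interval. Since $\int J_3\,d\phi=0$, there are two distinct points at which $(u_1,u_2,J_3)$ takes the same value. Some nontrivial combination of these functions vanishes at both points and at a third one, so it is zero. This proves the claim.

After a rotation $J_3=bu_2$, and so $cr-b\cos\phi$ is locally constant. Then $\int_{\Gamma_\pm}r\,du=i\pi jb/c$ on both circles. Thus $m(u_\theta)=0$, and~\eqref{eq:m} gives $r_\theta=0$.
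\end{proof}

From now on $u$ is full. We first describe its shape, cf.~\cite{FS3}.

\begin{lemma}\label{lem:shape}
The curves $u|_{\Gamma_\pm}$ are embedded and bound disjoint closed strictly convex discs $D_\pm\subset\Sph^2$, each contained in an open hemisphere. After an orthogonal change of coordinates, $\int_{\Gamma_+}\rho u$ is a positive multiple of $e_3$, and on $\Gamma_\pm$ one has
\[
\pm\kappa>0,\qquad\mu:=(u\times u_\theta)\cdot e_3>0 .
\]
Moreover $\pm e_3$ is an interior point of $D_\pm$, and $\pm u\times u_\theta$ points into $D_\pm$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nodal}, each curve meets every great circle at most twice, with multiplicity. So it is embedded, has $\kappa\ne0$, and bounds a strictly convex disc in an open hemisphere. The same lemma shows that $\det(u,u_\theta,u_t)\neq0$ in the interior, and we may assume that it is positive. On $\bd\A$ this determinant vanishes and has $t$-derivative $-\kappa$, so $\pm\kappa>0$. This determines the side on which $D_\pm$ lies.

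The map $u/|u|$ is a local diffeomorphism in the interior. At distance $\epsilon$ from $\Gamma_\pm$ it equals $u-\frac12\epsilon^2u_{\theta\theta}^\top+O(\epsilon^3)$, where $\top$ denotes the part tangent to $\Sph^2$. Thus, in the variables $(\theta,\epsilon^2)$, it is a local $C^1$ diffeomorphism onto the exterior side of $D_\pm$. Attaching $D_\pm$ to $\Gamma_\pm$, we obtain a local homeomorphism between two spheres. It is a homeomorphism, so the discs are disjoint.

Finally, $\int_{\Gamma_+}\rho u=-\int_{\Gamma_-}\rho u$, and $\int_{\Gamma_\pm}\rho u$ is interior to the cone over $D_\pm$. The remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:quadric}
Let $B\neq0$ be a real symmetric matrix with $u\cdot Bu=0$ on $\bd\A$. Then $W\cdot BW$ is a nonzero constant and $\kappa_\theta\equiv0$.
\end{lemma}
\begin{proof}
On $\bd\A$ we have $u\cdot Bu_\theta=0$, so $W\cdot BW=u_\theta\cdot Bu_\theta$ is real there. Hence it is a constant $c_B$. If $c_B=0$, the form $B$ vanishes on the infinitely many planes spanned by $u$ and $u_\theta$, which is impossible. The Gram determinant of $B$ in the basis $u,u_\theta,u_{\theta\theta}$ is $\kappa^2\det B=-c_B^3$, so $\kappa^2$ is constant.
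\end{proof}

For $a$ in the open unit ball let $G_a(x)=(1-|a|^2)\frac{x-a}{|x-a|^2}-a$ be the corresponding M\"obius transformation of $\Sph^2$. Let $F(a)$ be the energy of the harmonic extension of $G_a\circ u|_{\bd\A}$.

\begin{lemma}\label{lem:mobius}
The function $F$ is strictly superharmonic for the hyperbolic metric. There is a vector $\omega$ such that the harmonic extension $V^0$ of $\frac d{ds}\big|_{0}G_{s\omega}\circ u$ satisfies $Q(V^0)<0$. If $V$ is a Jacobi field and $m(V+\lambda V^0)=0$, then $\lambda=0$ and $\dot r=0$. In particular, the functions $\dot r$ of Jacobi fields form a space of dimension at most two.
\end{lemma}
\begin{proof}
By the Douglas formula, the energy of a harmonic function $f$ equals $\iint K(x,y)(f(x)-f(y))^2$. Here the integral is over $\bd\A\times\bd\A$, and $K>0$ is $-\frac12$ times the kernel of the Dirichlet-to-Neumann map. For $x,y\in\Sph^2$ we have
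\[
|G_ax-G_ay|^2=e^{\beta_x(a)+\beta_y(a)}|x-y|^2,\qquad\beta_x(a)=\log\frac{1-|a|^2}{|x-a|^2}.
\]
Up to sign, $\beta_x$ is a Busemann function of hyperbolic $3$-space: $|\nabla\beta_x|=1$ and $\Delta\beta_x=-2$, where $\Delta=\operatorname{div}\nabla$. Therefore, for $x\ne y$,
\[
\Delta e^{\beta_x+\beta_y}=e^{\beta_x+\beta_y}\big(|\nabla\beta_x+\nabla\beta_y|^2-4\big)<0 .
\]
So $\Delta F<0$. Since $u$ is a critical point of the energy, $dF(0)=0$, and we can choose $\omega$ with $2Q(V^0)=\frac{d^2}{ds^2}\big|_0F(s\omega)<0$. If $m(V+\lambda V^0)=0$, then~\eqref{eq:var} gives $0\le Q(V+\lambda V^0)=\lambda^2Q(V^0)$. So $\lambda=0$, and~\eqref{eq:m} applies. The dimension bound follows because $m$ takes values in $\R^3$.
\end{proof}

\section{Dependent Jacobi fields}\label{sec:dep}

\begin{proposition}\label{prop:dep}
Let $\rho$ be critical with $\rho_\theta\not\equiv0$, and let $u$ be an associated map. Suppose that $\kappa_\theta=-\beta r_\theta$ on $\bd\A$ for some $\beta\in\R$. Then $c>0$, $T<T_1$, and $\rho$ is a rotation of $\rho_T$.
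\end{proposition}

\begin{proof}
The map $u$ is full by Lemma~\ref{lem:planar}, and we normalise it as in Lemma~\ref{lem:shape}. If $c=0$, then $u$ is a free boundary minimal immersion of an annulus by first eigenfunctions. By~\cite{FS3} such an immersion is the critical catenoid, which has $\rho_\theta\equiv0$. So $c\ne0$.

\smallskip
\noindent\emph{Step 1: the differential equations.}
The Jacobi field $J-\beta u_\theta$ has $\dot r=0$. Its components lie in $E$, so it equals $Bu$ for a real matrix $B$. Applying $2\bd_z$ gives $iW\times W''=\beta W'+BW$, whence $W\cdot BW=0$. By Lemma~\ref{lem:quadric} the symmetric part of $B$ vanishes. Integrating the equation over $\Gamma_+$ gives $Be_3=0$. Thus, for some $b\in\R$,
\begin{gather}
iW\times W''=\beta W'+b\,e_3\times W\qquad\text{in }\A,\label{eq:kida}\\
J=r\,u\times u_{\theta\theta}-r_\theta\,u\times u_\theta=\beta u_\theta+b\,e_3\times u\qquad\text{on }\bd\A .\label{eq:kidabd}
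\end{gather}
The product of~\eqref{eq:kidabd} with $u\times u_\theta$ is $cr_\theta=b(u_3)_\theta$, so $b\ne0$. Its product with $u_\theta$ is $-r\kappa=\beta(r^2+c)+b\mu$. Hence there are constants $p=p_\pm$ and $q=q_\pm$ such that on $\Gamma_\pm$
\begin{equation}\label{eq:affine}
\kappa=p-\beta r,\qquad bu_3=cr-q,\qquad b\mu=-pr-\beta c .
\end{equation}
Since $(u_3)_\theta^2+\mu^2=(1-u_3^2)|u_\theta|^2$, we obtain
\begin{equation}\label{eq:quartic}
c^2r_\theta^2=\big(b^2-(cr-q)^2\big)(r^2+c)-(pr+\beta c)^2 .
\end{equation}

\smallskip
\noindent\emph{Step 2: the density is even and decreases on $(0,\pi)$.}
If $r$ were constant on an arc, then so would be $u_3$ and $(u_3)_t$. Then $u_3$ would be affine in $t$ and $r_\theta\equiv0$. So we may differentiate~\eqref{eq:quartic} to obtain an autonomous second order equation. It shows that on each circle $r$ is even about its critical points, and that consecutive critical points are half a minimal period apart.

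The longitude $\phi$ of $u$ satisfies $\phi_\theta=\mu/(1-u_3^2)>0$ and increases by $2\pi$ along each circle. By~\eqref{eq:affine}, $u_3$ and $\phi_\theta$ are functions of $r$. As $u$ is determined by its Cauchy data on either circle, a symmetry of $r$ on one circle extends to a symmetry of $u$.

Suppose that $r$ has period $2\pi/j$ on one circle, with $j\ge2$. Then $u(\theta+2\pi/j,t)=Ou(\theta,t)$, where $O$ is the rotation by $2\pi/j$ about $e_3$. So $m(u_\theta)$ is parallel to $e_3$. But $\int_{\Gamma_\pm}r\,du_3=0$ by~\eqref{eq:affine}, so $m(u_\theta)=0$, contrary to~\eqref{eq:m}. Hence the minimal period is $2\pi$ on both circles.

Rotate so that $r|_{\Gamma_+}$ is maximal at $\theta=0$ and $\phi(0,T)=0$. Then $u_1,u_3,\rho$ are even in $\theta$, $u_2$ is odd, and $\rho_\theta\ne0$ for $0<\theta<\pi$ on both circles. By Courant's theorem and Lemma~\ref{lem:nodal}, $u_2>0$ for $0<\theta<\pi$ on both circles. In particular $\phi(0,-T)=0$.

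Since $D_\pm$ are disjoint and convex, some $w\in E$ is positive on $\Gamma_+$ and negative on $\Gamma_-$. Green's formula for $w$ and $(u_2)_\theta$ gives $\int_{\bd\A}\rho_\theta u_2w=0$. So $\rho_\theta u_2$ has the same sign on both circles, and
\begin{equation}\label{eq:mono}
\rho_\theta<0\quad\text{for }0<\theta<\pi\text{ on both }\Gamma_+\text{ and }\Gamma_- .
\end{equation}

\smallskip
\noindent\emph{Step 3: $b>0$ and $c>0$.}
Integrating the second component of~\eqref{eq:kidabd} over $\Gamma_+$ gives
\[
-2\int_{\Gamma_+}r_\theta\,(u\times u_\theta)_2=b\int_{\Gamma_+}u_1 .
\]
For $0<\theta<\pi$ the point $u-2u_2e_2$ lies on $\bd D_+$ and differs from $u$. By strict convexity its product with $u\times u_\theta$ is positive, so $(u\times u_\theta)_2<0$. Thus the left side is negative. Next, $u_1$ changes sign once in $(0,\pi)$, from positive to negative, say at $\theta_0$. Then $\int_{\Gamma_+}(r-r(\theta_0))u_1>0$ while $\int_{\Gamma_+}ru_1=0$, so $\int_{\Gamma_+}u_1<0$. Hence $b>0$.

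Suppose that $c<0$, and put $\eta=(u_3)_\theta$. By~\eqref{eq:affine} and~\eqref{eq:mono}, $\pm\eta>0$ on $\Gamma_\pm$ for $0<\theta<\pi$. So the lowest point of $\bd D_+$ and the highest point of $\bd D_-$ both lie on the meridian $\phi=0$. The discs are disjoint and contain the poles, so the first of these points is above the second. Therefore $u_3>0$ on $\Gamma_+$ or $u_3<0$ on $\Gamma_-$.

In the first case let $f=\max\{\eta,0\}$ for $0\le\theta\le\pi$, and in the second let $f=\min\{\eta,0\}$. Extend $f$ as an odd function of $\theta$, so that $\int_{\bd\A}\rho f=0$. Since $\eta$ is harmonic and $\bd_n\eta-\rho\eta=\rho_\theta u_3$, we get $Q(f)=\int_{\bd\A}\rho_\theta u_3f<0$. This contradicts~\eqref{eq:var}, so $c>0$.

\smallskip
\noindent\emph{Step 4: $(p_-,q_-)=-(p_+,q_+)$.}
For $\delta=\pm1$ put
\[
\xi=be_3+\delta(W\times W'+i\beta W)-icW .
\]
By~\eqref{eq:kida} and $W\times(W\times W')=-cW'$, we have $\xi'=i\delta\,W\times\xi$. So $\xi\cdot\xi$ is constant. On $\bd\A$ one has $W\times W'=c\,u\times u_\theta+\kappa u-iJ$. Together with~\eqref{eq:kidabd} and~\eqref{eq:affine} this gives
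\begin{equation}\label{eq:xi}
\xi=(\delta p-q)u+Y+i\delta\,u\times Y,\qquad Y=be_3^\top+\delta c\,u\times u_\theta .
\end{equation}
As $Y\cdot u_\theta=b(u_3)_\theta\not\equiv0$, the solution $\xi$ is nowhere zero. Also $\xi\cdot\xi=(\delta p_\pm-q_\pm)^2$. If the claim of this step fails, then for one choice of $\delta$ we must have
\[
\delta p_+-q_+=\delta p_--q_-=:\lambda .
\]
We show that this is impossible.

Null lines $\C n\subset\C^3$ correspond bijectively to points $v\in\Sph^2$ by the rule $v\times n=-i\delta n$. At each point of $\A$ exactly one null line satisfies $\xi\times n=-i\delta\lambda n$; for $\lambda=0$ it is $\C\xi$. This defines a map $v\colon\A\to\Sph^2$, and $v=u$ on $\bd\A$ by~\eqref{eq:xi}.

The equation $n'=i\delta\,W\times n$ transports vectors by elements of $SO(3,\C)$ and is satisfied by $\xi$. So our line is locally spanned by a holomorphic solution $n$. Differentiating $n\cdot v=0$ gives $n\cdot v_\theta=n\cdot W$ and $n\cdot v_t=in\cdot W$. Since $in\cdot X=\delta\,n\cdot(v\times X)$ for every $X$, these equations mean that
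\[
v_\theta=(u_\theta-\delta\,v\times u_t)^\top,\qquad v_t=\delta\,v\times v_\theta,
\]
where $\top$ is now the projection onto $v^\perp$. Thus $v$ is conformal or anticonformal, and $\nabla u\cdot\nabla v=|v_\theta|^2=\frac12|\nabla v|^2$. Integrating by parts,
\begin{equation}\label{eq:area}
\area(v)=\int_\A\nabla u\cdot\nabla v=\int_{\bd\A}\rho .
\end{equation}

The right side is at most $4\pi$, by the bound $\bar\sigma_1\le4\pi$ for annuli~\cite[Theorem 2.3]{FS1}. Let $n_0$ be the number of preimages under $v$, with multiplicity, of a point outside $D_+\cup D_-$. Then $n_0\ge1$, because $v(\A)$ is connected. By Lemma~\ref{lem:shape}, interior points of either disc have $n_0-\delta$ preimages. The area bound forces $\delta=n_0=1$. So $v$ is a diffeomorphism onto the closure $\Omega$ of $\Sph^2\setminus(D_+\cup D_-)$.

Consider $f=1-u\cdot v$. It is positive in the interior and zero on $\bd\A$, where $\bd_nf=-\rho$. Also $\Delta f=-|\nabla v|^2f$, since $\Delta v=-|\nabla v|^2v$. We now view $f$ as a function on $\Omega$ with the round metric, where $\Delta f=-2f$. As in Weinberger's method~\cite{W}, Bochner's formula gives
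\[
\Delta\big(|\nabla f|^2+f^2\big)=2\,|\nabla^2f+f g_{\Sph^2}|^2\ge0 .
\]
On $\bd\Omega$ we have $|\nabla f|^2=\rho^2/(\rho^2+c)<1$, because $c>0$. Hence $|\nabla f|^2<1-f^2$ in $\Omega$, and
\[
\operatorname{div}\frac{\nabla f}{1+f}=-\frac{2f}{1+f}-\frac{|\nabla f|^2}{(1+f)^2}>-1 .
\]
Integration over $\Omega$ gives $\int_{\bd\A}\rho<\area(\Omega)$, which contradicts~\eqref{eq:area}.

\smallskip
\noindent\emph{Step 5: integration.}
Put $P=iW_3=(u_3)_t+i(u_3)_\theta$. Multiplying~\eqref{eq:kida} by $e_3$ and by $W\times W'$ and integrating, we find constants $C,H$ with
\[
(W\times W')_3=C-\beta P,\qquad W'\cdot W'=2bP+H .
\]
The Gram determinant of $e_3,W,W'$ then gives
\[
cP'^2=(C-\beta P)^2-(c+P^2)(2bP+H).
\]
On the segment $\theta=0$ the nonconstant function $P$ is real and $P'$ is imaginary, so this cubic has real coefficients. Therefore, up to a real additive constant,
\[
P=-\frac{2c}b\,\wp(z-z_0),
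\]
where $\wp$ is a possibly degenerate Weierstrass function with real invariants. By Step~2 its period group $\Lambda$ meets $\R$ in $2\pi\Z$. The symmetry $P(-\bar z)=\overline{P(z)}$ gives $\re z_0\in\pi\Z$.

By~\eqref{eq:mono}, $\im P$ has opposite signs on $\Gamma_+$ and $\Gamma_-$ for $0<\theta<\pi$. So $P$ is real at some point $\theta+it_0$ with $0<\theta<\pi$ and $|t_0|<T$. Now $\wp(w)$ is real only if $2\re w\in\Lambda$ or $2i\im w\in\Lambda$. Hence $2i(t_0-\im z_0)\in\Lambda$, although the line $t=t_0$ contains no pole. This is impossible if $\Lambda=2\pi\Z$ or if $\Lambda$ is rhombic. So $\Lambda=2\pi\Z+2i\tau\Z$, and the nearest poles lie on the lines $t=t_0\pm\tau$.

After a rotation we may assume that $\re z_0=0$. By~\eqref{eq:fourier}, $R_t+iR_\theta$ differs from $-2\wp(z-i\tau)$ by a constant. Thus $u_3-\frac cbR(\theta,t-t_0)$ is affine in $t$, and~\eqref{eq:affine} gives
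\[
\rho|_{\Gamma_\pm}=M_\pm+R(\theta,T_\pm),\qquad T_\pm=T\mp t_0\in(0,\tau),
\]
with constants $M_\pm$.

By Step~4 these two even elliptic functions of $\theta$ solve the same equation~\eqref{eq:quartic}, so they are complex translates of each other. By~\eqref{eq:mero}, the poles of $R(\cdot,T_\pm)$ modulo $\Lambda$ are $i(\tau-T_\pm)$, with residue $-i$, and $-i(\tau-T_\pm)$, with residue $i$. Comparing the differences of the poles gives $T_+\equiv T_-$ modulo $\tau$. So $t_0=0$, the translation is a period, and $M_+=M_-=:M$.

Thus $\rho$ is even in both $\theta$ and $t$. By~\eqref{eq:var}, $Q\ge0$ on functions that are odd in either variable. The $t$-odd part of $u_3$ and the $t$-even part of $u_2$ are nonzero elements of $E$. Hence $M=M_o(\tau)=M_e(\tau)$, and Lemma~\ref{lem:cross} completes the proof.
\end{proof}

\section{Independent Jacobi fields}\label{sec:indep}

Call a critical density \emph{generic} if $r_\theta$ and $\kappa_\theta$ are linearly independent functions on $\bd\A$ for some associated map. Such a map is necessarily full.

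\begin{proposition}\label{prop:indep}
There are no generic critical densities.
\end{proposition}

Suppose that $\rho$ is generic. Let $X$ be the set of critical densities whose integrals over $\Gamma_+$ and over $\Gamma_-$ are the same as those of $\rho$. We first establish two properties of $X$.

\begin{lemma}\label{lem:compact}
The set $X$, and the set of maps associated with its elements, are compact in $C^\infty$.
\end{lemma}
\begin{proof}
Let $\nu_j\in X$ converge weakly to a measure, and let $u^j$ be associated maps. Suppose that the limit has an atom at a point $x$, say on $\Gamma_+$. Points have zero capacity, so there are two functions of arbitrarily small energy and with disjoint supports, one equal to $1$ near $x$ and the other equal to $1$ on $\Gamma_-$. For large $j$ the form $Q$ of $\nu_j$ is negative definite on their span, contrary to~\eqref{eq:var}. So there are no atoms.

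For a cut-off function $\chi$ we have
\[
\int_\A\chi|\nabla u^j|^2\le\int_{\bd\A}\chi\nu_j+\|\nabla\chi\|_{L^2}\|\nabla u^j\|_{L^2}.
\]
Taking logarithmic cut-offs, we see that the energy of $u^j$ on small half-discs is uniformly small. By $\epsilon$-regularity~\cite{LP}, a free boundary harmonic map to the ball with small energy on a half-disc has all derivatives bounded on a smaller half-disc. So a subsequence converges smoothly. The limit density is positive by the Hopf lemma, and it belongs to $X$.
\end{proof}

\begin{lemma}\label{lem:surface}
Let $\rho\in X$ be generic, with associated map $u$. Then no nontrivial rotation preserves $\rho$. There is a smooth curve of generic densities $\rho^s\in X$ with $\rho^0=\rho$ such that the densities $\rho^s(\cdot+\alpha)$, for small $(s,\alpha)$, form a neighbourhood of $\rho$ in $X$. The derivative $\bd_s\rho^s|_{s=0}$ comes from a Jacobi field and is not a multiple of $\rho_\theta$.
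\end{lemma}
\begin{proof}
By Lemma~\ref{lem:quadric}, $u$ is unique up to $O(3)$, and the Jacobi fields with $\dot r=0$ are the infinitesimal rotations of $\R^3$ applied to $u$. By Lemma~\ref{lem:mobius}, the space $\mathcal K$ of all Jacobi fields is spanned by these, $u_\theta$ and $J$.

If a nontrivial rotation preserves $\rho$, it takes $u$ to $Ou$. Here $O\in SO(3)$ and $O\neq I$, by Lemma~\ref{lem:shape}. Then $m(u_\theta)$ and $m(J)$ both lie on the axis of $O$, contrary to~\eqref{eq:m}.

We now perform a Lyapunov--Schmidt reduction, identifying harmonic maps with their boundary values. Let $\mathcal T\subset\mathcal K$ be the tangent space to the orbit of $u$ under $SO(3)\times\Sph^1$, and let $J^0$ span its $L^2$-orthogonal complement in $\mathcal K$. Parametrise maps $\bd\A\to\Sph^2$ near $u$ by $V\mapsto(u+V)/|u+V|$, where $V\perp u$ is of class $H^{10}$. The Hessian of $\En$ at $V=0$ is $2Q$, which is given by a self-adjoint elliptic operator with kernel $\mathcal K$.

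By the implicit function theorem, for small $s$ there is a unique small $V^s\in sJ^0+\mathcal K^\perp$ at which $d\En$ vanishes on $\mathcal K^\perp$. Let $u^s$ be the corresponding map. Every free boundary harmonic map near $u$ is equivalent to some $u^s$ under a small element of $SO(3)\times\Sph^1$. Put
\[
\rho^s=u^s\cdot\bd_nu^s,\qquad L^s=\bd_n-\rho^s,\qquad y(s)=\tfrac d{ds}\En(u^s).
\]
The gradient of $\En$ at $u^s$ is $2L^su^s$. It is orthogonal to the image of $\mathcal K^\perp$ under the differential of the parametrisation and, by invariance, to the orbit of $u^s$. These conditions define a line that depends smoothly on $s$ and equals $\R J^0$ at $s=0$. Therefore
\begin{equation}\label{eq:LS}
L^su^s=y(s)\,\eta^s
\end{equation}
for a smooth family $\eta^s$, where $\eta^0$ is a nonzero multiple of $J^0$.

We claim that $y\equiv0$. Let $W^s,J^s,\kappa^s$ be formed from $u^s$ as before. By~\eqref{eq:LS}, $\im(W^s\cdot W^s)=O(|y|)$ on $\bd\A$ in $H^9$. By the Cauchy--Riemann equations, the second identity in~\eqref{eq:hopf} then holds up to $O(|y|)$ in $H^8$. So the computation in Lemma~\ref{lem:J} gives, uniformly on $\Gamma_\pm$,
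\[
J^s\cdot u^s=O(|y|),\qquad L^sJ^s=\mp\kappa^s_\theta u^s+O(|y|).
\]
Differentiating~\eqref{eq:LS} in $s$ gives
\[
L^s\bd_su^s-(\bd_s\rho^s)u^s=y'\eta^s+O(|y|).
\]
Pair this with $J^s$. Since $L^s$ is symmetric and $\bd_su^s\perp u^s$, we obtain $y'\int_{\bd\A}\eta^s\cdot J^s=O(|y|)$. The integral is nonzero for small $s$, because $J\in\mathcal K\setminus\mathcal T$. As $y(0)=0$, Gronwall's lemma proves the claim.

So each $u^s$ is a full free boundary harmonic map, and it is smooth by~\cite{LP}. The number $1$ is an eigenvalue of $\rho^s$ of multiplicity at least three, and $\sigma_4(\rho^s)>1$ by continuity. Thus $\rho^s$ is critical, and it is generic by continuity. The field $\bd_su^s$ is a Jacobi field along $u^s$. By Lemma~\ref{lem:mobius} its function $\dot r$ is a combination of $r^s_\theta$ and $\kappa^s_\theta$, so it has integral zero over each circle. Hence $\rho^s\in X$. Also $\bd_su^s|_{s=0}=J^0\notin\mathcal T$, which gives the last assertion.

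Finally, if $\nu_j\to\rho$ in $X$, then their associated maps converge to $u$ modulo $O(3)$, by Lemma~\ref{lem:compact}. So for large $j$ the density $\nu_j$ is a small rotation of some $\rho^s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
By Proposition~\ref{prop:dep}, a non-generic element of $X$ is either rotationally symmetric or a rotation of $\rho_T$. There is at most one element of the first kind, since the integrals over $\Gamma_\pm$ are prescribed. The two kinds cannot both occur: for $T<T_1$ the only rotationally symmetric critical density is $\tanh T$, and $M(T)>\tanh T$.

So the compact space $X/\Sph^1$ is a one-dimensional manifold without boundary away from at most one point. The component of the manifold part that contains $[\rho]$ is either a circle or a line with both ends converging to the exceptional point. In either case,
\begin{equation}\label{eq:conn}
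[\rho^{\epsilon}]\text{ and }[\rho^{-\epsilon}]\text{ lie in the same component of }(X/\Sph^1)\setminus\{[\rho]\}
\end{equation}
for small $\epsilon>0$.

We contradict this by a degree argument following~\cite{Muk}. Let $F$ and $\omega$ be as in Lemma~\ref{lem:mobius}. By the minimum principle, no component of $\{F<F(0)\}$ is relatively compact in the ball. So there is a path $a(\lambda)$, $-1\le\lambda\le1$, such that $a(\lambda)=\lambda\omega$ near $0$, $F(a(\lambda))<F(0)$ for $\lambda\ne0$, and $|a(\pm1)|$ is as close to $1$ as we wish. For $\nu\in X$ define
\[
\Xi_\nu(\alpha,\lambda)=\int_{\bd\A}\nu(\cdot+\alpha)\;G_{a(\lambda)}\circ u,\qquad(\alpha,\lambda)\in\Sph^1\times[-1,1].
\]
If $\Xi_\nu(\alpha,\lambda)=0$, then~\eqref{eq:var} for $\nu(\cdot+\alpha)$ gives $F(a(\lambda))\ge\int\nu=F(0)$. So $\lambda=0$ and equality holds. The components of $u$ are then first eigenfunctions of $\nu(\cdot+\alpha)$, which forces $\nu(\cdot+\alpha)=\rho$.

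When $|a|$ is close to $1$, the map $G_a\circ u$ is close to $-a$ outside a subset of $\bd\A$ of uniformly small measure. The densities in $X$ are uniformly bounded. We may therefore assume that $\Xi_\nu(\alpha,\pm1)\cdot a(\pm1)<0$ for all $\nu$ and $\alpha$.

Let $[\nu]\ne[\rho]$. Capping off the two boundary circles of $\Xi_\nu$ inside these half-spaces gives a map $\Sph^2\to\R^3\setminus\{0\}$. Its degree is a locally constant function of $[\nu]$. By~\eqref{eq:conn}, the degrees for $\rho^\epsilon$ and $\rho^{-\epsilon}$ agree.

On the other hand, by Lemma~\ref{lem:surface} the homotopy $(s,\alpha,\lambda)\mapsto\Xi_{\rho^s}(\alpha,\lambda)$, $|s|\le\epsilon$, vanishes only at the origin. For a Jacobi field $V$ with $\bd_nV-\rho V=\dot\rho u$, integration over $\bd\A$ gives $\int\dot\rho u=-m(V)$. So the differential of the homotopy at the origin is
\[
(s,\alpha,\lambda)\mapsto m(-sJ^0-\alpha u_\theta+\lambda V^0),
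\]
which is invertible by Lemma~\ref{lem:mobius}. Hence the two degrees differ by one, a contradiction.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By Lemma~\ref{lem:rot} and Propositions~\ref{prop:dep} and~\ref{prop:indep}, every critical density is on the list. It remains to check that $\rho_T$ is critical for all $T<T_1$.

By Lemma~\ref{lem:explicit}, a constant multiple $u$ of $(\re\psi,\im\psi,f_M)$ satisfies $|u|=1$ and $\bd_nu=\rho_Tu$ on $\bd\A$. Its components are independent by parity, and $\rho_T>0$ by the Hopf lemma. So $1$ is an eigenvalue of $\rho_T$ of multiplicity at least three.

Let $I$ be the set of $T\in(0,T_1)$ with $\sigma_1(\rho_T)=1$. It is closed by continuity. By Lemma~\ref{lem:nodal}, $T\in I$ if and only if $\sigma_4(\rho_T)>1$, so $I$ is also open. As $T\to T_1$, Lemma~\ref{lem:cross} shows that $\rho_T$ converges uniformly to the constant $1/T_1$, for which $\sigma_4>1$. Hence $I$ is nonempty, and $I=(0,T_1)$.
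\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
By Lemma~\ref{lem:rot}, $\Sigma_1(\A,[g_T])\ge2\pi S>2\pi$. So a smooth maximiser exists by~\cite{Pet}, and every maximiser is critical. By Theorem~\ref{thm:crit}, the only critical values are $4\pi/T$ and $2\pi S$. The second is strictly larger for $T>T_1$, and the two densities coincide for $T=T_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The map $u$ constructed in the proof of Theorem~\ref{thm:crit} depends smoothly on $T$ and has energy $4\pi M(T)$. Rescale $t$ so that the domain is fixed. Since $u$ is a critical point of the energy, only the change of the metric contributes to the derivative in $T$, and
\[
4\pi M'(T)=\frac1T\int_\A\big(|u_\theta|^2-|u_t|^2\big)=4\pi c .
\]
This is positive by Propositions~\ref{prop:indep} and~\ref{prop:dep}. Together with Lemma~\ref{lem:cross}, it gives $M(T)>1/2$.

Thus $\Sigma_1(\A,[g_T])\ge4\pi M>2\pi$, and a smooth maximiser exists by~\cite{Pet}. By Theorem~\ref{thm:crit}, the only critical values are $4\pi\tanh T$ and $4\pi M$. The second is strictly larger by Lemma~\ref{lem:cross}, so the maximisers are exactly the metrics described in the statement.
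\end{proof}

\end{document}
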